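# Group Chunks and Group Configurations over a General Base

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Gorman constructs a group chunk from a family of birational morphisms over a Noetherian base, under hypotheses of projectivity, geometric integrality and flatness of graphs. We replace these with a necessary and sufficient condition valid over every base scheme, and we also obtain a torsor and a regular action. We then pass from birational morphisms to étale correspondences and prove a group configuration theorem over a base. It holds over Noetherian $\mathbb Q$-schemes and over $\mathbb Z[1/2]$. Over a discrete valuation ring of residue characteristic $p>0$, it holds if and only if $p\notin\mathfrak m^{p-1}$.

## 1. Introduction

### 1.1 Motivation

Hrushovski's group configuration theorem [Hr] recovers an algebraic group from a pattern of algebraic dependences among six tuples. O'Gorman [OG] has begun to develop this method for schemes, by carrying out the step which turns a family of bijections into a group. In [OG, §1.4] he proposes to weaken the hypotheses of that result, to construct the space on which the group acts, and to reach the group configuration theorem itself, at least over fields. We address all three problems over a base.

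### 1.2 Background

Weil [We] constructed groups from birational group laws. Artin [Ar] extended this to strict birational group laws, or *Artin group chunks*, over any scheme; see also [BLR, §§5.2, 6.6] and [ER]. Rational actions over a field admit regular models [We, Kr, Br].

Let $\phi$ be a family of birational morphisms $\phi_a\colon X\dashrightarrow Y$ parametrized by $A$, and put $\psi_{a,b}=\phi_a^{-1}\phi_b$. The strongest earlier result we know on such families is the following.

**Theorem 1.1** ([OG, §10.1]). *Let $S$ be Noetherian, $A$ fppf with geometrically integral fibers, $X$ birationally projective over $S$, and $Y$ locally Noetherian. Suppose that:*

1. *$\psi$ is tame: in projective models its closed graph is flat over an $S$-dense open of $A^2$, and the induced rational morphism $\zeta$ to its schematic image $Z$ in the Hilbert scheme is faithfully flat;*
2. *the closed graphs of three composite families are $S$-generically flat over $Z^2$;*
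3. *$(a,b)\mapsto(a,\zeta(a,b))$ and $(a,b)\mapsto(b,\zeta(a,b))$ are faithfully flat rational morphisms.*

*Then composition makes an $S$-dense open of $Z$ into an Artin group chunk.*

Over a field, group germs were studied by Perrin [Pe] and by Hrushovski and Pillay [HP]. We know of no earlier group configuration theorem over a base. Our use of holonomy is borrowed from the integration theory of Lie algebras and algebroids [DL, CF].

### 1.3 Overview of Main Results

The words *space*, *dense* and *cover* are explained in §1.4. Call a family $\theta$ over $Z$ *canonical* if any two flat rational morphisms $u,v\colon V\dashrightarrow Z$ with $u^*\theta=v^*\theta$ are equal. A *canonical parametrization* of a family $f$ over $T$ consists of a space $Z$ with separated fibers, a canonical family $\theta$ over $Z$, and a cover $\zeta\colon T\dashrightarrow Z$ with $f=\zeta^*\theta$.

A *rational action* of a group space $G$ is a family $\rho$ over $G$ with $\rho_{gh}=\rho_g\rho_h$. It is *faithful on flat points* if the identity is the only point of $G$ with values in a space that acts trivially.

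**Theorem 1.2.** *Let $S$ be any scheme, $A$ a space surjecting onto $S$, and $X,Y$ spaces with separated fibers. For an invertible family $\phi$ from $X$ to $Y$ over $A$, the following are equivalent.*

*(a) $\psi$ has a canonical parametrization $(Z,\theta,\zeta)$, and $q(a,b)=(a,\zeta(a,b))$ is a cover of $A\times Z$.*

*(b) There are a group space $G$ with separated fibers, a rational action $\rho$ on $X$ which is faithful on flat points, a right $G$-torsor $P$, and a cover $\alpha\colon A\dashrightarrow P$, such that $\psi_{a,b}=\rho_{\alpha(a)^{-1}\alpha(b)}$.*

*In this case $Z$ is birational to $G$. Moreover $X$ is equivariantly birational to a space $\overline X$ with a regular $G$-action, and $Y$ is birational to $P\times^G\overline X$ in such a way that $\phi_a(x)=[\alpha(a),x]$.*

Tame families have canonical parametrizations (Proposition 4.3). Thus in Theorem 1.1, condition 2, half of condition 3, and the integrality of the fibers can all be deleted. The requirement that $\theta$ be canonical cannot be deleted (Example 4.5), but in dimension one it can always be met.

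**Theorem 1.3.** *Let $S$ be a connected regular Noetherian scheme of dimension at most one, with function field $K$. Let $A$ and $X$ be flat $S$-schemes of finite type. Suppose $A$ has geometrically reduced fibers, $X$ is separated, and $X_K$ is reduced or birationally projective. Then $\psi$ has a canonical parametrization. If the fibers of $A$ are geometrically integral, condition (a) holds if and only if $q$ is dominant on every fiber.*

For group configurations we consider the following condition on a Noetherian scheme $S$.

> $(*)$ At each point $s$ of residue characteristic $p>0$, the ring $\mathcal O_{S,s}$ is a field, or is regular with $p\notin\mathfrak m_s^{p-1}$.

It holds for $\mathbb Q$-schemes, reduced or not, and for smooth $\mathbb Z[1/2]$-schemes. Our configurations (Definition 6.1) are Hrushovski's, with "interalgebraic" read as "étale".

**Theorem 1.4.** *Let $S$ be a Noetherian scheme satisfying $(*)$. Then every group configuration over $S$ comes from a smooth group space $G$ of finite presentation with separated, geometrically connected fibers. Every transitive configuration comes from $G$ together with a smooth homogeneous space.*

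*This fails over every discrete valuation ring which violates $(*)$, and over a neighborhood of any point at which a Noetherian $\mathbb F_p$-scheme violates $(*)$.*

We do not treat inseparable correspondences, and we do not know whether $(*)$ is necessary for other bases.

### 1.4 Notation

Products are taken over $S$. A *space* is an algebraic space flat and locally of finite presentation over $S$. *Dense* means $S$-dense, that is, schematically dense after every base change. Equivalently, in an étale chart the open contains the associated points of every fiber [EGA, 11.10.10]. Flat preimages of dense opens are dense, as are their images under flat surjections. Over another base $T$ we say *$T$-dense*.

Rational morphisms are defined on dense opens. One is *flat* if it has a flat representative, and is a *cover* if this representative also has dense image. Covers are the faithfully flat rational morphisms of [OG]. They are stable under products and composition. If $\pi$ is a cover and $f\pi$ is flat, or a cover, then so is $f$.

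We use Artin's theorem [St, Tag 04S6] in two forms. The quotient of an algebraic space by an equivalence relation whose projections are flat and locally of finite presentation is an algebraic space. So is an fppf sheaf receiving a representable fppf surjection from an algebraic space.

## 2. $S$-Rational Families

In this section we collect the descent properties of rational morphisms, and we describe when a family can be evaluated at every parameter.

**Lemma 2.1.** *Let $f,g\colon V\to Y$ be morphisms of spaces which agree on a dense open $D$. If they agree near a point $v$ of a fiber $V_s$ after restriction to that fiber, then they agree near $v$ in $V$. If $Y$ has separated fibers, then $f=g$.*

*Proof.* We may take $V$ and $S$ affine. The equalizer $E\to V$ is a monomorphism locally of finite presentation, hence unramified. After passing to an étale neighborhood of $v$, some open $E'\subset E$ containing $v$ is a closed subscheme of $V$ [EGA, 18.4.7], with finitely generated ideal $I$. Shrinking $V$, we may assume $E'_s=V_s$.

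Then $D'=E'\cap D$ is open in $V$ and contains the associated points of $V_s$, and $I$ vanishes on $D'$. By prime avoidance, some function $c$ vanishes on $V\setminus D'$ and is a nonzerodivisor on $V_s$. It is therefore a nonzerodivisor in $\mathcal O_{V,v}$ [EGA, 11.3.7]. Every element of $I$ is killed by a power of $c$, so $I_v=0$.

For the last claim, the equalizer on each fiber is closed and contains a schematically dense open. ∎

Hence a rational morphism $f$ to a space with separated fibers has a largest domain $\operatorname{Dom}f$.

**Lemma 2.2.** *Let $Y$ have separated fibers, and let $\pi\colon V'\to V$ be a flat morphism of spaces.*

*(a) For $f\colon V\dashrightarrow Y$ we have $\operatorname{Dom}(f\pi)=\pi^{-1}\operatorname{Dom}f$.*

*(b) If $\pi$ has dense image, then any $f'\colon V'\dashrightarrow Y$ whose two pullbacks to $V'\times_VV'$ agree descends uniquely to $V$.*

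*Proof.* Let $U'$ be the domain of $f'$, or of $f\pi$. By Lemma 2.1 the two pullbacks agree on all of $U'\times_VU'$. So the morphism descends to the open set $\pi(U')$, which gives both statements. ∎

**Definition 2.3.** Let $X,Y$ have separated fibers. An *(invertible) family* $f$ over a space $T$ is a birational morphism $T\times X\dashrightarrow T\times Y$ over $T$. Its *regular locus* is
$$\operatorname{Reg}f=\{(t,x)\in\operatorname{Dom}f:\ (t,f_t(x))\in\operatorname{Dom}f^{-1}\}.$$
A geometric point $t$ is *good* if $(\operatorname{Reg}f)_t$ and $(\operatorname{Reg}f^{-1})_t$ are schematically dense in $X_t$ and $Y_t$. The family is *strict* if every point is good.

By Lemma 2.1, $f$ restricts to an isomorphism $\operatorname{Reg}f\to\operatorname{Reg}f^{-1}$. The same argument shows that mutually inverse flat rational morphisms are birational. We also have $\operatorname{Reg}(gf)\supset\operatorname{Reg}f\cap f^{-1}\operatorname{Reg}g$. By Lemma 2.2, regular loci commute with flat pullback on $T$, and families descend along covers of $T$.

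**Lemma 2.4.** *Generic points of the fibers of $T\to S$ are good. A point which is good for two families is good for their composite and their inverses. For $\pi$ flat, $t$ is good for $\pi^*f$ if and only if $\pi(t)$ is good for $f$.*

*Proof.* If $t$ is generic in $T_s$, the associated points of $X_t$ lie over associated points of $(T\times X)_s$ [EGA, 3.3.1]. The rest follows from the remarks above. ∎

For an arbitrary $S$-scheme $T$, let $\operatorname{Bir}(X,Y)(T)$ be the set of $T$-birational morphisms $X_T\dashrightarrow Y_T$. Lemma 2.2, applied over $T$, shows that this is an fppf sheaf. A strict family over $T$ defines a morphism $T\to\operatorname{Bir}(X,Y)$, so it can be pulled back along any morphism. By Lemma 2.1, an identity of strict families holds in this sheaf as soon as it holds on a dense open.

## 3. Birational Group Laws and Regular Models

The first result follows the method of [BLR, §5.2] and [ER, §3]. We allow algebraic spaces and embedded components, and we do not assume that the law is strict.

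**Proposition 3.1.** *Let $Z$ be a space with separated fibers which surjects onto $S$. Suppose it has an associative rational multiplication for which $L_a(x)=ax$ and $R_c(x)=xc$ are invertible families. Put*
$$W=\{(a,c):(a,c)\in\operatorname{Reg}L,\ (c,a)\in\operatorname{Reg}R\},\qquad Z^\circ=\operatorname{pr}_1W\cap\operatorname{pr}_2W.$$
*Then there are a group space $G$ with separated fibers and an open immersion $Z^\circ\to G$, with dense image, which respects products. If $Z$ is separated or quasi-separated, so is $G$.*

*Proof.* Over $W$ we have $L_a=L_{ab}L_b^{-1}$. Given a geometric point $a$ of $Z^\circ$, let $b$ be a generic point of $W_a$. Then $b$ and $ab$ are generic in their fiber over $S$, so $a$ is good for $L$ by Lemma 2.4. The same argument applies to $R$. We thus obtain morphisms $L,R\colon Z^\circ\to\operatorname{Bir}(Z,Z)$, whose images commute by associativity.

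Let $G\subset\operatorname{Bir}(Z,Z)$ be the subsheaf of elements which commute with $R_c$ for every point $c$ of $Z^\circ$, after every base change. It is a sheaf of groups, and $L$ factors through it.

**Claim.** *Let $g\in G(T)$, let $T'\to T$ be any morphism, and let $x,y\in Z^\circ(T')$. Then $gL_x=L_y$ if and only if $x$ factors through $\operatorname{Dom}g\subset Z_T$ and $g(x)=y$.*

Suppose $g(x)=y$. The points $c\in Z^\circ_{T'}$ for which $xc$ and $yc$ are defined and $xc\in\operatorname{Dom}g$ form a $T'$-dense open. Over it, $gR_c$ and $R_cg$ are both defined at $x$. Hence $g(xc)=yc$, which says that $gL_x=L_y$.

Conversely, suppose $gL_x=L_y$. Locally on $T'$ for the fppf topology, choose $c\in Z^\circ$ with $(y,c)\in W$, $(x,c)\in\operatorname{Reg}L$ and $xc\in\operatorname{Dom}g$. This is possible because on each fiber the first condition is open and nonempty, while the others are dense. Then $g(xc)=yc$. Over $Z^\circ_T$ we have $g=R_c^{-1}gR_c$, and the right side is defined at $(c,x)$ with value $y$. The claim follows from Lemma 2.2(a) over $T$.

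Now define $\delta\colon Z^\circ\times Z^\circ\to G$ by $\delta(y,x)=L_yL_x^{-1}$. By the claim, its fiber over $g\in G(T)$ is the graph of $g$ on the $T$-dense open where $x$ and $g(x)$ lie in $Z^\circ$. So $\delta$ is representable and fppf, and $G$ is a space. The preimage of the unit section is the diagonal of $Z^\circ$, which gives the separation statements.

Taking $g$ to be the universal point shows that $(y,x)\mapsto(L_yL_x^{-1},x)$ is an open immersion into $G\times Z^\circ$ with dense image. Its composite with the automorphism $(g,x)\mapsto(gL_x,x)$ is $L\times\mathrm{id}$. By descent, $L$ is an open immersion with dense image. It respects products by associativity. ∎

**Proposition 3.2.** *Let $\rho$ be a rational action of a group space $G$ on a space $X$ with separated fibers. Then $\rho$ is strict. There are a dense open $X^\circ\subset X$ and a $G$-space $\overline X$ containing $X^\circ$ as a dense open, with the following property: for points $x,x'$ of $X^\circ$, we have $g\cdot x=x'$ in $\overline X$ if and only if $(g,x)\in\operatorname{Reg}\rho$ and $\rho_g(x)=x'$.*

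*Proof.* After extending the field, every geometric point of $G$ is a product of two generic points. So $\rho$ is strict by Lemma 2.4, and defines a homomorphism $G\to\operatorname{Bir}(X,X)$.

Write $B=\operatorname{Reg}\rho$ and $gx=\rho_g(x)$. If $(g,x)\in B$, then $(g^{-1},gx)\in B$. If also $(h,gx)\in B$, then $(hg,x)\in B$ and $(hg)x=h(gx)$, because regular loci commute with pullback along the multiplication of $G$. Let $X^\circ$ be the projection of $B$ to $X$. Then
$$(h,x)\sim(hg^{-1},gx),\qquad (g,x)\in B,$$
is an equivalence relation on $G\times X^\circ$ with flat projections.

Let $\overline X$ be the quotient, on which $G$ acts by left multiplication. The morphism $x\mapsto[e,x]$ is a monomorphism. The preimage of its image in $G\times X^\circ$ is the dense open $B$, so it is a dense open immersion. The stated property is the definition of $\sim$. ∎

## 4. Groups from $S$-Rational Families

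We first prove Theorem 1.2, and then discuss when canonical parametrizations exist.

### 4.1 Constructing the Group

**Lemma 4.1.** *Let $\theta$ be a canonical family over a space $Z$ with separated fibers, and $f$ a family over $T$. Suppose $\pi\colon T'\dashrightarrow T$ is a cover and $u'\colon T'\dashrightarrow Z$ is flat, with $\pi^*f=u'^*\theta$. Then $u'=u\pi$ for a flat $u$ satisfying $f=u^*\theta$.*

*Proof.* Shrink $T'$ so that $\pi$ and $u'$ are flat morphisms. The two pullbacks of $u'$ to $T'\times_TT'$ are flat and induce the same family, so they are equal. Now apply Lemma 2.2(b). ∎

*Proof of the equivalence in Theorem 1.2.* Assume (a). The rational morphism
$$F(a,b,c)=(\zeta(a,b),\zeta(b,c))$$
is a cover, since it is the composite of $\mathrm{id}\times q$ and $\zeta\times\mathrm{id}$. It pulls the family $\theta_z\theta_w$ back to $\psi_{a,c}$. By Lemma 4.1 there is a flat multiplication $Z^2\dashrightarrow Z$ with
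$$\theta_{zw}=\theta_z\theta_w,\qquad \zeta(a,b)\,\zeta(b,c)=\zeta(a,c).$$
In the same way there is a flat $\iota\colon Z\dashrightarrow Z$ with $\theta_{\iota z}=\theta_z^{-1}$ and $\iota\zeta(a,b)=\zeta(b,a)$.

Since $\theta$ is canonical, identities between flat rational morphisms to $Z$ can be tested on $\theta$. Hence multiplication is associative, $\iota^2=\mathrm{id}$, and $\iota(zw)=\iota(w)\iota(z)$.

The map $\sigma(z,w)=(z,zw)$ is a cover, because $\sigma F=(\zeta(a,b),\zeta(a,c))$ is one. So $(z,w)\mapsto(z,\iota(z)w)$ is also flat, and testing on $\theta$ shows that it is inverse to $\sigma$. Thus left translations form an invertible family. Conjugating by $\iota$ gives the same for right translations.

Proposition 3.1 now gives a group space $G$ birational to $Z$, and $\theta$ becomes a rational action $\rho$. Suppose $T$ is a space and $n\in G(T)$ acts trivially. The flat morphisms $(t,g)\mapsto g$ and $(t,g)\mapsto g\,n(t)$ induce the same family, so $n=e$.

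Regard $\zeta$ as a rational morphism to $G$. Put $D=\operatorname{Dom}\zeta$ and $A^\circ=\operatorname{pr}_1D$. The identities for $\zeta$ and Lemma 2.2(a) show that $D$ is an open equivalence relation on $A^\circ$. In a geometric fiber, the product of two classes is a nonempty open, so it meets the dense open $D$. Hence $D=A^\circ\times A^\circ$.

Thus $\zeta$ is a cocycle for the fppf cover $A^\circ\to S$. It defines a right $G$-torsor $P$ and a morphism $\alpha\colon A^\circ\to P$ with $\alpha(b)=\alpha(a)\zeta(a,b)$. Under the trivialization of $P$ over $A^\circ$, the base change of $\alpha$ is $q$. So $\alpha$ is a cover, and (b) holds.

Conversely, assume (b). Faithfulness on flat points implies that $\rho$ is canonical. Take $Z=G$ and $\zeta(a,b)=\alpha(a)^{-1}\alpha(b)$. Then $\zeta$ and $q$ are covers because $\alpha$ is. ∎

This argument uses $Y$ only through the identity $\psi_{a,b}\psi_{b,c}=\psi_{a,c}$.

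### 4.2 Constructing the Action

*Proof of the rest of Theorem 1.2.* Take $\overline X$ from Proposition 3.2. Over $A^\circ\times A^\circ$ we have $\phi_a=\phi_b\,\rho_{\zeta(b,a)}$, and the second factor is strict. Choosing $b$ generic over $a$ shows that $\phi$ is strict over $A^\circ$. Therefore $(a,g)\mapsto\phi_a\rho_g$ descends to a strict family $\Phi$ over $P$, with
$$\Phi_{\alpha(a)}=\phi_a,\qquad\Phi_{pg}=\Phi_p\rho_g.$$

Let $C=\operatorname{Reg}\Phi\cap(P\times X^\circ)$. The morphisms $C\to Y$ and $C\to P\times^G\overline X$ are flat with dense images. We check that they define the same equivalence relation.

Let $(p,x)$ and $(pg,x')$ be points of $C$. If $\Phi_p(x)=\Phi_{pg}(x')$, then the identity $\rho_g=\Phi_p^{-1}\Phi_{pg}$ over $P\times G$ shows that $(g,x')\in\operatorname{Reg}\rho$ and $\rho_g(x')=x$. The converse follows from Lemma 2.1. By Proposition 3.2, this condition says exactly that $[p,x]=[pg,x']$. So the two images are isomorphic, compatibly with $\Phi$. ∎

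**Remark 4.2.** If $(g,x)\mapsto(gx,x)$ is a cover of $X^2$, we obtain a homogeneous space. Indeed, by translation the flat locus of $G\times\overline X\to\overline X^2$ is $G\times X'$ for a dense $G$-stable open $X'$. Its image is a dense open equivalence relation on $X'$, so it is all of $X'^2$, as for $D$ above.

### 4.3 Existence of Canonical Families

**Proposition 4.3.** *A tame family $f$ over $T$ has a canonical parametrization, given by its rational morphism to the Hilbert scheme.*

*Proof.* The closed graph determines a family, and it commutes with flat pullback because schematic closure does. Shrink $T$ and $Z$ so that the closed graph is flat over $T$ and $\zeta$ is fppf. The two pullbacks of $f$ to $T\times_ZT$ have the same closed graph, so $f$ descends to a family $\theta$ over $Z$.

The closed graph of $\theta$ is the universal subscheme, since this is true after pullback to $T$. Hence any flat $u\colon V\to Z$ is the classifying morphism of the closed graph of $u^*\theta$. So $\theta$ is canonical. ∎

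**Remark 4.4.** This recovers Theorem 1.1. There $X$ is flat along a dense open, because the graph of $\psi$ is open in its flat closed graph, and we may replace $X$ by such an open in a projective model. We obtain a dense open $Z^\circ$ of $Z$ which is dense in $G$. The triples $(a,b,ab)$ lying in $(Z^\circ)^3$ form an Artin group chunk.

*Proof of Theorem 1.3.* Put $T=A^2$, which has reduced fibers. By generic flatness, $\psi_K$ is tame. After shrinking $T$, we therefore have a canonical parametrization given by an fppf morphism $T_K\to Z_K$ with $Z_K$ separated. Let $R$ be the schematic closure of $T_K\times_{Z_K}T_K$ in $T^2$.

Each projection $R\to T$ is flat over $T_K$. It is also flat over the generic points of the closed fibers: their local rings are discrete valuation rings sharing a uniformizer with $S$, and $R$ is flat over $S$. The image of the nonflat locus is constructible. It thus lies in finitely many closed fibers and is nowhere dense in them. Removing its closure, we may assume that both projections are flat.

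Now $R\times_TR$ is flat over $S$, so transitivity extends from the generic fiber. Thus $R$ is a closed flat equivalence relation, and $Z=T/R$ is a separated space.

Morphisms from a space to a separated space agree if they agree over $K$. Applied to $X$, this shows that $\psi$ descends to $Z$. Applied to $Z$, it shows that the descended family is canonical.

If $A$ has geometrically integral fibers, so does $Z$. The last assertion then follows from generic flatness on each fiber and the fiberwise criterion for flatness. ∎

For example, take $\phi_a(x)=x+\varpi a$ over a discrete valuation ring with uniformizer $\varpi$. The morphism to the Hilbert scheme of $\mathbb P^1\times\mathbb P^1$ is constant on the special fiber and is not flat there. Theorem 1.3 nevertheless applies, and gives $G=\mathbb G_a$.

One might hope to allow an arbitrary parametrization in Theorem 1.2(a), giving up only faithfulness in (b). This is impossible. The obstruction resembles one known for singular foliations [LLS].

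**Example 4.5.** Let $k$ be algebraically closed of characteristic zero and $S=\operatorname{Spec}k[\epsilon]/(\epsilon^2)$. Let $N$ be $\mathbb A^4$ with the group law
$$gh=(g_1+h_1+\epsilon g_3h_4,\ g_2+h_2,\ g_3+h_3,\ g_4+h_4).$$
Put $A=X=Y=N\times\mathbb A^1$ and
$$\phi_{(g,u)}(h,x)=(gh,\ x+\epsilon(u+g_2h_1)).$$
Then $\phi_a\phi_b=\phi_{a*b}$, where $(g,u)*(g',u')=(gg',\,u+u'+g_2g_1')$. Modulo $\epsilon$, the operation $*$ is a group law on $A_0$, so $*$ has left and right division. Define $\zeta$ by $a*\zeta(a,b)=b$. Then $\psi=\zeta^*\phi$, and both maps in Theorem 1.1(3) are isomorphisms.

Suppose that $G,\rho,P,\alpha$ exist as in (b), with $\rho$ not necessarily faithful. Then $G$ is smooth of relative dimension at most 5. The family $\phi_{(g,u)}$ determines $g$, and determines $u$ modulo $\epsilon$. By descent we get dominant multiplicative rational morphisms $G\dashrightarrow N$ and $G_0\dashrightarrow A_0$, which extend to homomorphisms. By dimension, the second is an isomorphism on Lie algebras.

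So $\operatorname{Lie}G$ has a basis $e_1,\dots,e_4,z$ with the following properties, up to signs. Modulo $\epsilon$, the only nonzero bracket of basis vectors is $[e_2,e_1]=z$. Modulo $z$, the only one is $[e_3,e_4]=\epsilon e_1$. The Jacobi identity for $e_2,e_3,e_4$ then gives $\epsilon z=0$, a contradiction.

## 5. Group Germs

In this section $S$ is Noetherian and satisfies $(*)$, and all spaces are smooth and of finite presentation over $S$. A *germ* is a space with a section. Morphisms of germs preserve the sections and are defined on étale neighborhoods of them. Our goal is the following.

**Theorem 5.1.** *Every group object $H$ in the category of germs is the germ of a group space $G$ with separated, geometrically connected fibers. If $H$ acts on a germ $(X,x_0)$ and the orbit map $H\to X$ is smooth, then $X$ is equivariantly isomorphic to the germ of a homogeneous $G$-space.*

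We form the space of leaves of a foliation, make its fibers separated, and then apply Proposition 3.1.

### 5.1 Local Actions

A *test scheme* is the spectrum of a strictly henselian local ring over $S$. Two points with values in a test scheme $T$ are *congruent* if they agree at its closed point. Let $\widehat H(T)$ be the group of points of $H$ congruent to $e$.

A *local action* of $H$ on a space $M$ is a system of actions of the groups $\widehat H(T)$ on the sets $M(T)$, preserving congruence classes and natural for local morphisms of test schemes. It is *transitive* if the orbits are the congruence classes.

Local actions lift uniquely along étale morphisms, and descend to quotients by invariant smooth equivalence relations. A morphism which is surjective on congruence classes is smooth, and one which is bijective on them is étale. Evaluating on strict henselizations gives the following principle, over any base.

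> (E) Two equivariant morphisms out of a transitive space which agree along a section agree on an open neighborhood of that section.

**Lemma 5.2.** *If $H$ acts on a germ $X$ with smooth orbit map, then some representative of $X$ carries a transitive local action extending the given one.*

*In particular, $H$ has a representative $U$ with geometrically connected fibers and commuting, simply transitive, left and right local actions. Multiplication is represented by a smooth morphism $V\to U$, with $V$ étale over $U^2$, which is equivariant for the two outer actions and invariant under $(u,v)\mapsto(uh,h^{-1}v)$.*

*Proof.* Represent the action on an étale neighborhood $V$ of $(e,x_0)$. Its restriction to $e\times X$ is an étale neighborhood $X'$ of $x_0$. After shrinking $X'$, the action restricts on it to the projection $X'\to X$. Pulling back the source and the target to $X'$ then gives a morphism to $X'$, defined on an étale neighborhood of the whole of $e\times X'$ in $H\times X'$.

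The action identities are equalities of morphisms which hold near the base point. They therefore hold along all of $X'$ after a Zariski shrinking. Smoothness and étaleness of orbit maps are also open conditions.

Apply this to $H\times H^{\mathrm{op}}$ acting on $H$. Then pass to the union of the fiber components meeting the section, which is open [Ro, §2.2]. The identities for $V\to U$ are obtained by the same shrinking. ∎

Condition $(*)$ enters only through the next lemma, a form of the classical argument of Minkowski and Serre.

**Lemma 5.3.** *Let $\Lambda$ be a Noetherian local ring, flat and local over $\mathcal O_{S,s}$, and put $\mathfrak m=\mathfrak m_s$. An $\mathcal O_{S,s}$-automorphism $\sigma$ of $\Lambda$ which has finite order and is trivial modulo $\mathfrak m$ is the identity.*

*Proof.* Otherwise we may assume that $\sigma$ has prime order $\ell$ and that $\mathfrak m\ne0$. Put $N=\sigma-1$, and let $r\ge1$ be maximal with $N\Lambda\subset\mathfrak m^r\Lambda$. Then $N^j\Lambda\subset\mathfrak m^{jr}\Lambda$, and
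$$\ell N=-\sum_{j=2}^{\ell}\binom\ell jN^j.$$
If $\ell$ is a unit, this contradicts the choice of $r$.

If not, $\mathcal O_{S,s}$ is regular and $\ell\in\mathfrak m^d\setminus\mathfrak m^{d+1}$ with $d<\ell-1$. The right side then has image in $\mathfrak m^{d+r+1}\Lambda$. By flatness, $\operatorname{gr}_{\mathfrak m}\Lambda$ is free over the domain $\operatorname{gr}_{\mathfrak m}\mathcal O_{S,s}$. Hence $N\Lambda\subset\mathfrak m^{r+1}\Lambda$, again a contradiction. ∎

### 5.2 Spaces of Leaves

**Proposition 5.4.** *Let $M$ carry commuting local actions of group germs $H$ and $K$. Let $V\to M$ be étale with image $M^\circ$, and let $f\colon V\to X$ be a smooth $H$-equivariant morphism to a transitive $H$-space. Suppose that congruent points of $V$ have the same image if and only if they lie in the same $K$-orbit.*

*Then there is a smooth, $H$-equivariant, $K$-invariant surjection $q\colon M^\circ\to Q$ onto a transitive $H$-space. Moreover there are a morphism $V\to B$ and equivariant étale morphisms $X\leftarrow B\to Q$ through which $f$ and $q|_V$ factor.*

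*Proof.* A smooth morphism $V'\to X$ of finite presentation factors as $V'\to\pi_0(V'/X)\to X$. The first map is a smooth surjection with geometrically connected fibers, and the second is étale of finite presentation [Ro, §2.5]. Let $V_n$ be the $n$-fold fiber power of $V$ over $M$. Put $B_n=\pi_0(V_n/X)$, using the first projection, and put $B=B_1$.

*Step 1. Every $K$-invariant morphism out of $V_n$ factors through $B_n$.* By the hypothesis on $f$, its two pullbacks to $V_n\times_XV_n$ agree near the diagonal. The largest open on which they agree is an equivalence relation. Its classes in each geometric fiber are open, hence are unions of connected components. So this open contains $V_n\times_{B_n}V_n$, and the morphism descends.

It follows that $B_n$ does not depend on the chosen projection. The projections $V_n\to V_m$ therefore induce equivariant étale morphisms $B_n\to B_m$. Write $d_1,d_2\colon B_2\to B$ for the two projections.

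*Step 2. The étale morphism $B_3\to B_2\times_BB_2$ is surjective, whichever projections define the fiber product.* Take two geometric points of $B_2$ over a point $b$ of $B$. The corresponding fibers of $V_2\to B_2$ map onto nonempty opens of $V_b$. Since $V_b$ is smooth and connected, these opens meet. A common point gives the required point of $V_3$.

*Step 3. The equalizer of $d_1$ and $d_2$ is open.* Fix a geometric point $b$ of $B$ over $s$, with strict henselization $\Lambda$. Each point $\beta$ of $B_2$ with $d_1\beta=d_2\beta=b$ defines an automorphism $\sigma_\beta=d_2d_1^{-1}$ of $\Lambda$. There are finitely many such $\beta$, and by Step 2 the automorphisms $\sigma_\beta$ are closed under composition. So they have finite order.

By (E) on the geometric fiber, $\sigma_\beta$ is trivial modulo $\mathfrak m_s$. By Lemma 5.3 it is the identity. Thus $d_1=d_2$ near $\beta$.

*Step 4. The quotient.* By Steps 2 and 3, $B_2\times_{B\times B}B_2$ is open in $B_2\times_{d_1,B,d_1}B_2$: its pullback to $B_3$ is a pullback of the equalizer. Hence the image sheaf $R$ of $B_2$ in $B\times B$ is an algebraic space, quasi-compact and étale over $B$. It is an $H$-invariant equivalence relation by Step 2. Put $Q=B/R$. The two pullbacks of $V\to Q$ to $V_2$ agree, so this morphism descends to $M^\circ$. ∎

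The fibers of $Q$ need not be separated. The next result corrects this.

**Proposition 5.5.** *Let $U$ and $Q$ be transitive $H$-spaces with geometrically connected fibers. Let $D\subset U\times M$ be an open surjecting onto $M$. Let $f\colon D\to Q$ be equivariant for the action on $U$, and suppose $D\to U\times Q$ is smooth of relative dimension $d$. Then*
$$m\sim m'\iff f(x,m)=f(x,m')\text{ for some }x,\text{ fppf-locally},$$
*defines a smooth equivalence relation $R$ on $M$ of relative dimension $d$. The quotient $M/R$ has finite presentation and separated fibers.*

*Proof.* Let $E=D\times_{U\times Q}D$, with coordinates $(x,m,m')$. Over $E$, consider the morphisms $f(\cdot,m)$ and $f(\cdot,m')$ on their common domain in $U_E$. They agree along $x$. By (E) and the irreducibility of the fibers of $U$, they agree on an $E$-dense open.

By (E) again, their equalizer is open in each geometric fiber. It is therefore open, by Lemma 2.1 over $E$. This equalizer is $E\times_{M\times M}E$, which is thus smooth over $E$.

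Hence the image sheaf $R$ of $E$ in $M^2$ is a quasi-compact algebraic space, and $E$ is an $R$-dense open of $U\times R$. It follows that $R\to M$ is smooth of relative dimension $d$. The relation is reflexive and symmetric, and it is transitive because two dense opens meet.

To check separatedness, work over an algebraically closed field and choose a dense affine open $Q'\subset Q$. Fix points $m,m'$. The maps $f(\cdot,m)$ and $f(\cdot,m')$ are smooth, so some point $x$ is sent into $Q'$ by both. Let $N\subset M^2$ be the open neighborhood of $(m,m')$ on which this remains true.

Over $R\cap N$ the two maps agree on a dense open. Since $Q'$ is separated, they agree at $x$. Thus $R\cap N$ is the equalizer of two morphisms $N\to Q'$, and so $R$ is closed. ∎

### 5.3 Constructing the Group and the Homogeneous Space

*Proof of Theorem 5.1.* Take $U$ and $V\to U$ from Lemma 5.2. Apply Proposition 5.4 to $M=U^2$, with the outer action of $H\times H^{\mathrm{op}}$ and the inner action of $K=H$. Its hypothesis holds because the actions on $U$ are simply transitive.

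We obtain $q\colon D\to Q$, where $D$ is an open neighborhood of $(e,e)$. The left and right actions on $Q$ are simply transitive, and $q(uh,v)=q(u,hv)$. Shrinking $U$, we may assume $e\times U\subset D$.

Apply Proposition 5.5 to $q$, with $M=U$ and $d=0$. This gives an étale quotient $\pi\colon U\to Z$ with separated fibers. The relation $R$ is invariant under the right action by equivariance. It is invariant under the left action because $q(xh^{-1},hv)=q(x,v)$. So $Z$ inherits both actions.

The morphism $j=q(e,\cdot)$ is étale and equivariant on both sides. By the definition of $R$, we have $\pi=rj$ for some $r\colon j(U)\to Z$. Put $\mu=rq$ on $q^{-1}(j(U))$. Then $\mu$ is equivariant on both sides, and $\mu(e,v)=\pi(v)$. Equivariance gives $\mu(u,e)=\pi(u)$ near $e$, and Lemma 2.1 extends this identity to its whole domain. Restrict both variables to the open neighborhood of $e$ on which $\mu(u,e)$ is defined.

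If $\pi(v)=\pi(v')$, then $\mu(\cdot,v)$ and $\mu(\cdot,v')$ agree at $e$. By (E) they agree on a dense open. The same holds in the other variable. By Lemma 2.2, $\mu$ descends to a rational multiplication on $Z$.

Its germ at $(e,e)$ is the multiplication of $H$. It is therefore associative near the unit, and so associative as a rational morphism, since the fibers are irreducible.

Work on the image in $Z^2$ of the domain of $\mu$. There $(x,z)\mapsto(x,xz)$ is étale. If $xz=xz'$, then the right translations by $z$ and $z'$ agree near $x$, by (E). By Lemma 2.1 they agree at $e$, so $z=z'$. Thus this map is an open immersion, and its image is dense. The same holds on the other side.

Proposition 3.1 now applies, and the unit section lies in $Z^\circ$. We obtain a group space $G$ with germ $H$. It is quasi-separated with separated fibers. It is smooth and quasi-compact with geometrically connected fibers, because $Z^\circ\times Z^\circ\to G$ is fppf.

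Now let $X$ be given, represented as in Lemma 5.2, and let $K$ be the stabilizer germ of $x_0$. Represent the orbit map by a smooth morphism $f\colon V\to X$, with $V$ étale over $G$. After shrinking $V$, it is equivariant for the left action of $H$ and invariant under the right action of $K$. The $K$-orbits are immersed in the fibers of $f$ and have the same dimension. So Proposition 5.4 applies, and gives $q\colon G^\circ\to Q$ on an open neighborhood $G^\circ$ of $e$.

Apply Proposition 5.5 with $U=M=G$ to $(x,g)\mapsto q(xg)$. The resulting relation $R$ is invariant under left translation by $G$, so $\overline X=G/R$ is a homogeneous space. Since $R$ contains $G^\circ\times_QG^\circ$, we get a smooth equivariant morphism $Q\to\overline X$. It is étale by dimension. The étale morphisms $X\leftarrow B\to Q\to\overline X$ give the required isomorphism of germs. ∎

## 6. Group Configurations

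### 6.1 Proof of the Group Configuration Theorem

**Definition 6.1.** A *group configuration* over $S$ consists of smooth germs $A,B,C,X,Y,Z$ and morphisms
$$m\colon A\times B\to C,\quad\alpha\colon A\times X\to Y,\quad\beta\colon B\times Y\to Z,\quad\gamma\colon C\times X\to Z,$$
such that:

1. $\beta(b,\alpha(a,x))=\gamma(m(a,b),x)$;
2. the maps $(a,m)$, $(b,m)$, $(a,\alpha)$, $(b,\beta)$ and $(c,\gamma)$ are isomorphisms of germs;
3. two morphisms $f,g$ from a smooth germ to $C$ with $\gamma(f,\cdot)=\gamma(g,\cdot)$ are equal.

It is *transitive* if $\gamma(\cdot,x_0)$ is smooth.

The configuration *comes from* $G$ if $A,B,C$ can be identified with the germ of $G$, and $X,Y,Z$ with one another, so that $m(a,b)=ba$ and $\alpha=\beta=\gamma$ is an action. It comes from $G$ and a homogeneous space if this action is the germ of the action on that space.

The four morphisms are the four lines of Hrushovski's diagram, and condition 3 plays the role of passing to canonical bases. Since morphisms of germs are defined on étale neighborhoods, these are multivalued algebraic maps in general.

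*Proof of the positive part of Theorem 1.4.* Denote base points by a subscript $0$. Identify $A$ and $B$ with $C$ through $m(\cdot,b_0)$ and $m(a_0,\cdot)$. Identify $X,Y,Z$ through $\alpha(a_0,\cdot)$ and $\beta(b_0,\cdot)$.

Setting $b=b_0$, and then $a=a_0$, in condition 1 gives $\alpha=\beta=\gamma$. The product $ba:=m(a,b)$ has unit $c_0$ and satisfies $\gamma_{ba}=\gamma_b\gamma_a$. It is associative by condition 3, and has inverses by condition 2. So $C$ is a group germ acting on $X$, and we conclude by Theorem 5.1. ∎

### 6.2 Counterexamples

The next two examples complete the proof of Theorem 1.4.

**Example 6.2** (equal characteristic). Let $S$ be a Noetherian $\mathbb F_p$-scheme, and suppose $\mathcal O_{S,s}$ is not a field. After shrinking $S$, choose a function $t$ with image in $\mathfrak m_s\setminus\mathfrak m_s^2$. Let $\tau$ be the germ defined by $\tau(w)^p-\tau(w)=w$ and $\tau(0)=0$. It is additive, so
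$$(x,y,u)(x',y',u')=(x+x',\ y+y',\ u+u'+t\,\tau(xy'))$$
defines a group germ. Its action on itself is a transitive configuration.

Suppose this comes from a group space $G$. The ring $\mathcal O_{S,s}/\mathfrak m_s^2$ has a coefficient field, so there is a morphism $\operatorname{Spec}k[\epsilon]/(\epsilon^2)\to S$ with $k$ algebraically closed and $t\mapsto\epsilon$. Pull $G$ back along it.

The special fiber $G_0$ is connected with commutative germ, hence commutative. The commutator of $G$ is therefore given by a morphism $G_0\times G_0\to\operatorname{Lie}G_0$. Near the unit, its last coordinate is $\tau(xy')-\tau(x'y)$.

Represent the germs of the $x$-axis and the $y'$-axis by smooth connected curves $C_1,C_2$ mapping to $G_0$. We obtain a regular function $c$ on $C_1\times C_2$ with $c^p-c=xy'$. Specializing $y'$, we see that the finite extension $k(C_1)/k(x)$ splits the Artin–Schreier class of $\lambda x$ for infinitely many $\lambda\in k$. These classes are pairwise distinct, while a finite extension splits only finitely many classes. This is a contradiction.

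**Example 6.3** (mixed characteristic). Let $O$ be a discrete valuation ring of mixed characteristic with uniformizer $\varpi$, and suppose $\varpi^{p-1}$ divides $p$. Then
$$\mathcal D=O[y]\big/\big(((1+\varpi y)^p-1)/\varpi^p\big)$$
is free of rank $p$ over $O$. Let $K$ be the smooth affine commutative group of points $u\in\mathcal D$ with $1+\varpi u$ invertible, under the law $u+u'+\varpi uu'$. Its fibers are connected. The section $y$ has order $p$ and is nonzero modulo $\varpi$, so it generates a closed subgroup $\mathbb Z/p$.

A flat affine group of finite type over $O$ is linear [SGA3, VI$_B$, 13.2]. So we may choose a closed embedding $K/(\mathbb Z/p)\hookrightarrow\mathrm{PGL}_n$. We also have the homomorphism
$$\chi\colon K\to\mathcal D^\times\subset\mathrm{GL}_p\subset\mathrm{PGL}_{p+1},\qquad u\mapsto1+\varpi u.$$
Together they give an unramified homomorphism $\iota\colon K\to\Gamma=\mathrm{PGL}_n\times\mathrm{PGL}_{p+1}$. On the special fiber, $\iota$ kills $\mathbb Z/p$.

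A transversal slice at the identity represents the quotient germ $X=\Gamma/K$. The action of $\Gamma$ on $X$ is a transitive configuration. Condition 3 holds because on the generic fiber the semisimple Lie algebra of $\Gamma$ has no nonzero ideal inside the abelian algebra $\operatorname{Lie}K$.

Suppose this configuration comes from $G$ and a homogeneous space. The identifications differ from the given ones by translations and an automorphism, so $G$ has the germ of $\Gamma$, and the identity component $K'$ of the stabilizer has the germ of $K$. To see this directly, $m(a,b)=ba$ forces the two unital products on $C$ to agree, and the stabilizer germ is then the fiber of $\gamma(\cdot,x_0)$ through the unit.

The adjoint representation of $\Gamma$ is a closed immersion, and it has the same germ as that of $G$. By density, the adjoint representation of $G$ gives a homomorphism $\pi\colon G\to\Gamma$ which is the identity on germs.

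Again by density, the second component of $\pi|_{K'}$ lands in $\mathcal D^\times$ and is trivial modulo $\varpi$. Since $K'$ is flat, it equals $\chi\kappa$ for a homomorphism $\kappa\colon K'\to K$ which is the identity on germs. Thus $\pi|_{K'}=\iota\kappa$. On the geometric special fiber $\kappa$ is surjective, so $p$ divides the order of $\ker\pi_0$.

But $\pi_0$ is an étale isogeny from a connected group onto a reductive group. Its source is reductive, and its kernel is central and étale, hence of order prime to $p$. This is a contradiction. In particular, the theorem fails over $\mathbb Z_{(2)}$.
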